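\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\1}{\boldsymbol 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\VN}{\Lambda_N}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathscr X}
\newcommand{\Y}{\mathscr Y}
\newcommand{\cS}{\mathscr S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[1]{\langle #1\rangle}
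\allowdisplaybreaks

\title[Symmetric inclusion process with slow or fast boundary]{Symmetric inclusion process with slow or fast boundary:\\ sharp hydrodynamics, concentration and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the one-dimensional open symmetric inclusion process with boundary rates of order $N^{-\beta}$, $\beta\in\R$, and determine exactly when its hydrodynamic limit holds in path space. For $\beta\ge1$, convergence of the initial density field is enough. For $\beta<1$, it is in addition necessary and sufficient that the initial number of particles be $o(N^{2-\max\{\beta,0\}})$. Starting from any configuration with $O(N)$ particles, the density field concentrates around its mean at the optimal rate $N^{-1/2}$, with optimal tails and uniformly in time, in the norm of $H^{-s}$ for every $s>1$; this fails for $s=1$. We also derive the non-equilibrium fluctuations. The main tool is an explicit quadratic Lyapunov function.
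\end{abstract}

\maketitle

\section{Introduction}
The \emph{symmetric inclusion process} (SIP), introduced in \cite{GKR}, is a system of random walks which attract each other. Coupled to two reservoirs, it is a basic model of transport with unbounded occupation variables and quadratic mobility. It is not monotone, and its invariant measures have only exponential tails. For these reasons, its scaling limits are usually obtained by duality, which propagates bounds on the moments of the initial law.

Franceschini, Gon\c calves and Sau \cite{FGS} studied the open SIP on a chain of length $N$, with boundary rates multiplied by $N^{-\beta}$. For $\beta\ge0$, they proved that the density field converges in path space to the solution of the heat equation with Dirichlet ($\beta<1$), Robin ($\beta=1$) or Neumann ($\beta>1$) boundary conditions. They assume that the initial field converges and that the first two moments of the occupation variables are bounded, uniformly in space and in $N$. For $\beta<0$ they obtained only finite-dimensional convergence, and they left open both the path-space limit in this regime and the fluctuations.

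Dello Schiavo, Portinale and Sau \cite{DPS} later treated all $\beta\in\R$ in Lipschitz domains of dimension $d\ge2$. They allow singular initial conditions and also derive the stationary fluctuations, but all their limits are for finite-dimensional distributions. For recent hydrodynamic limits of SIP and related models without reservoirs, see \cite{FGHS,RW}. Non-equilibrium fluctuations are known for open exclusion processes \cite{GJMN,FGJS}, and for SIP with long jumps and no boundary under assumptions on the initial correlations up to order four \cite{AZ}.

In this paper we cover the whole range $\beta\in\R$ in path space and remove the moment assumption. One might expect convergence of the initial field to be sufficient on its own. Theorem \ref{th:hdl} shows that this is true if and only if $\beta\ge1$, and gives the necessary and sufficient condition for $\beta<1$. Theorem \ref{th:conc} is a quantitative version, valid for every configuration with $O(N)$ particles, even if they all sit on one site. Its rate, its tails and its range of Sobolev norms are optimal. As it is uniform in time, it yields a quantitative hydrostatic limit. Finally, Theorem \ref{th:clt} identifies the non-equilibrium fluctuations, with no assumption on local equilibrium or on correlations.

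Our strategy is to replace pointwise moment bounds by a bound on the time integral of $\sum_x\eta(x)^2$. Estimates of this type, derived from an $H^{-1}$ norm, go back to \cite{SU,FIS}. For SIP, the $H^{-1}$ norm alone does not give such a bound when the diffusion parameter $\alpha$ is small, because the noise then outweighs the dissipation. We repair this by modifying the Green function on the diagonal and by weakening its boundary conductances. The resulting Lyapunov function works for all $\alpha$ and $\beta$ and on all scales. We combine it with an exponential bound on the running maximum of the total mass, which is the estimate identified as missing in \cite{FGS}. From \cite{FGS} we take the functional setting, the centering by the stationary profile and the use of corrected test functions, an idea from \cite{JL}. The replacement step for the fluctuations is a discrete form of Tanaka's formula.

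We do not prove a large deviation principle (see \cite{H} for the difficulties caused by quadratic mobility), and our Lyapunov function is specific to one dimension.

Section \ref{sec:setting} introduces the model, Section \ref{sec:results} states the results and Section \ref{sec:proofs} proves them. Appendix \ref{app:sob} deals with discrete Sobolev norms and Appendix \ref{app:rw} with random walk estimates.

\section{Setting}\label{sec:setting}
\subsection{Open symmetric inclusion process}
Fix $\alpha,\alpha_L,\alpha_R,\theta_L,\theta_R>0$ and $\beta\in\R$. Let $\VN=\{1,\dots,N-1\}$ and
\[
a_L=\alpha_LN^{-\beta},\qquad a_R=\alpha_RN^{-\beta},\qquad d(x)=\min\{x,N-x\},\qquad \beta^+=\max\{\beta,0\}.
\]
For $\eta\in\N_0^{\VN}$, let $|\eta|=\sum_x\eta(x)$. We denote by $L$ the generator of the following dynamics. A particle jumps from $x\in\VN$ to a neighbor $y\in\VN$ at rate $\eta(x)(\alpha+\eta(y))$. At site $1$, a particle is created at rate $a_L\theta_L(\alpha+\eta(1))$ and removed at rate $a_L(1+\theta_L)\eta(1)$. The same happens at site $N-1$, with $a_R$ and $\theta_R$.

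The \emph{open SIP} $(\eta_t)_{t\ge0}$ has generator $N^2L$, and $\Pr_\eta$ is its law when started from $\eta$. Since $|\eta_t|$ is dominated by a linear birth process, all the martingales below have finite moments. Under $L$, the total jump rates across the edge $\{x,x+1\}$ and at the left end are
\[
v_x(\eta)=2\eta(x)\eta(x+1)+\alpha(\eta(x)+\eta(x+1)),\qquad v_L(\eta)=a_L\big(\alpha\theta_L+(1+2\theta_L)\eta(1)\big),
\]
and $v_R$ is defined likewise. For $f,g:\VN\to\R$, we set $f\cdot g=\sum_xf(x)g(x)$, $\ip{f,g}_N=N^{-1}f\cdot g$ and $\nabla f(x)=f(x+1)-f(x)$. A function $G$ on $[0,1]$ is identified with $x\mapsto G(x/N)$ when needed. Define the symmetric matrix
\[
Af(x)=\alpha\sum_{y\in\VN,\,|y-x|=1}(f(y)-f(x))-a_L\1_{\{x=1\}}f(1)-a_R\1_{\{x=N-1\}}f(N-1).
\]
Then
\begin{equation}\label{eq:drift}
L\eta(x)=A\eta(x)+\alpha a_L\theta_L\1_{\{x=1\}}+\alpha a_R\theta_R\1_{\{x=N-1\}}=A(\eta-\bar\rho^N)(x),
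\end{equation}
where
\[
\bar\rho^N(x)=\alpha\theta_L+\alpha(\theta_R-\theta_L)\frac{1/a_L+(x-1)/\alpha}{1/a_L+(N-2)/\alpha+1/a_R}.
\]
We let $\bar\rho(u)=\lim_N\bar\rho^N(\lfloor Nu\rfloor)$, an affine function. By inspection, $|\bar\rho^N(x)-\bar\rho(x/N)|\le C\eps_N$, where
\[
\eps_N=N^{-1}\quad\text{if }\beta=1,\qquad \eps_N=N^{-\min\{1,|\beta-1|\}}\quad\text{if }\beta\ne1 .
\]
In particular, $\eps_N=N^{\beta^+-1}$ for $\beta<1$.

Throughout, $N$ is larger than a constant depending on the parameters of the model. The constants $c,C>0$ may depend on these parameters and on fixed objects such as test functions or time horizons, but never on $N$.

\subsection{Duality}
The dual process $(\xi_t)_{t\ge 0}$ lives on $\{0,\dots,N\}$. It has the same bulk rates as $(\eta_t)$, and each particle at $1$, resp.\ $N-1$, is absorbed at $0$, resp.\ $N$, at rate $N^2a_L$, resp.\ $N^2a_R$. With
\[
D(\xi,\eta)=\theta_L^{\xi(0)}\theta_R^{\xi(N)}\prod_{x\in\VN}\frac{\eta(x)!}{(\eta(x)-\xi(x))!}\,\frac{\Gamma(\alpha)}{\Gamma(\alpha+\xi(x))}\1_{\{\xi(x)\le\eta(x)\}},
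\]
one has (\cite{CGGR}; see also \cite[Section 2.2]{FGS})
\begin{equation}\label{eq:dual}
\E_\eta[D(\xi,\eta_t)]=\widehat\E_\xi[D(\xi_t,\eta)].
\end{equation}
Let $\theta=\max\{\theta_L,\theta_R\}$, and let $\nu$ be the product measure on $\N_0^{\VN}$ with Negative Binomial marginals $n\mapsto\frac{\Gamma(\alpha+n)}{n!\,\Gamma(\alpha)}\frac{\theta^n}{(1+\theta)^{n+\alpha}}$. Then $E_\nu[D(\xi,\cdot)]\le\theta^{|\xi|}$, where $|\xi|$ counts all dual particles, with equality if $\xi(0)=\xi(N)=0$.

\subsection{Test function spaces}
Let $\cA=\alpha\partial_u^2$ be the self-adjoint operator on $L^2([0,1])$ with boundary conditions
\[
\begin{cases}
G(0)=G(1)=0&\text{if }\beta<1,\\
\alpha G'(0)=\alpha_LG(0),\quad \alpha G'(1)=-\alpha_RG(1)&\text{if }\beta=1,\\
G'(0)=G'(1)=0&\text{if }\beta>1,
\end{cases}
\]
and let $\cT_t=e^{t\cA}$. The orthonormal eigenfunctions $\psi_n$, $n\ge0$, with $\cA\psi_n=-\lambda_n\psi_n$, are uniformly bounded, and $1+\lambda_n\asymp(1+n)^2$. For $\beta<1$ we have $\psi_0(u)=\sqrt2\sin(\pi u)$, and for $\beta\ge1$ we have $\min\psi_0>0$.

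As in \cite{FGS}, $\cS$ is the nuclear Fr\'echet space of the series $\sum_nc_n\psi_n$ with rapidly decaying coefficients, and $\cS'$ is its dual. The space $\cS$ contains $C_c^\infty(0,1)$ and embeds continuously in $C^\infty([0,1])$.

For $s>1/2$, let $H^s_*$ be the Sobolev space $H^s(0,1)$ if $\beta\ge1$, and its subspace $\{G(0)=G(1)=0\}$ if $\beta<1$. For a signed measure $\pi$, set
\[
\|\pi\|_{-s}=\sup\{\ip{G,\pi}:\ G\in H^s_*,\ \|G\|_{H^s}\le1\}.
\]

\section{Hydrodynamic and hydrostatic limits}\label{sec:results}
The solution of the hydrodynamic equation with initial condition $\rho_0\in\cS'$ is given by
\[
\ip{G,\rho_t}=\ip{G,\bar\rho}+\ip{\cT_tG,\rho_0-\bar\rho},\qquad G\in\cS.
\]
In the notation of \cite{FGS}, $\rho_t=\alpha\vartheta(t)$. The empirical density field is
\[
\X^N_t=\frac1N\sum_{x\in\VN}\eta_t(x)\,\delta_{x/N}.
\]

\begin{definition}
A sequence of initial laws is \emph{associated with} $\rho_0\in\cS'$ if $\ip{G,\X^N_0}\to\ip{G,\rho_0}$ in probability for all $G\in\cS$. The \emph{hydrodynamic limit holds} if, for all $G\in\cS$ and $T>0$,
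\[
\sup_{t\le T}|\ip{G,\X^N_t-\rho_t}|\longrightarrow0\quad\text{in probability}.
\]
\end{definition}
The latter is equivalent to the weak convergence of $\X^N$ to $\rho$ in $\mathcal D([0,\infty),\cS')$; see \cite[Appendix A]{FGS}.

\subsection{Main results}
\begin{theorem}[\textsc{hydrodynamic limit}]\label{th:hdl}
Let the initial laws be associated with $\rho_0\in\cS'$. If $\beta\ge1$, the hydrodynamic limit holds. If $\beta<1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $N^{\beta^+-2}|\eta_0|\to0$ in probability;
\item[(ii)] the hydrodynamic limit holds;
\item[(iii)] for some $t>0$, $\ip{\psi_0,\X^N_t}\to\ip{\psi_0,\rho_t}$ in probability.
\end{enumerate}
\end{theorem}

\begin{remark}
The moment assumption of \cite{FGS} gives $\E|\eta_0|=O(N)$, and hence (i). Condition (i) also admits profiles of infinite mass. For instance, if $N^{\beta^+}\ll x_N\ll N$, then $\lfloor N^2/x_N\rfloor\delta_{x_N}$ satisfies (i) and is associated with the dipole $G\mapsto G'(0)$. On the other hand, $\lfloor N^{2-\beta^+}\rfloor\delta_1$ violates (i), although it is associated with $0$ if $0<\beta<1$ and with the same dipole if $\beta\le0$.
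\end{remark}

\begin{theorem}[\textsc{concentration}]\label{th:conc}
Let $\beta\in\R$, $s>1$ and $m>0$. There exist $c,C>0$ such that, for all $\eta$ with $|\eta|\le mN$, all $t_0\ge0$ and all $\delta>0$,
\[
\Pr_\eta\Big(\sup_{t\in[t_0,t_0+1]}\big\|\X^N_t-\E_\eta\X^N_t\big\|_{-s}>\delta\Big)\le Ce^{-cN\min\{\delta^2,\delta\}}.
\]
\end{theorem}

\begin{corollary}[\textsc{rate of convergence}]\label{cor:rate}
Let $\beta\in\R$, $|\eta|\le mN$ and $\rho_0=\X^N_0$. For all $G\in\cS$ and $T>0$,
\[
\E_\eta\sup_{t\le T}|\ip{G,\X^N_t-\rho_t}|\le C\big(N^{-1/2}+\eps_N\big).
\]
\end{corollary}

\begin{theorem}[\textsc{hydrostatic limit}]\label{th:hsl}
Let $\beta\in\R$ and $s>1$. The stationary process satisfies, for all $\delta>0$,
\[
\Pr\Big(\sup_{t\le1}\|\X^N_t-\bar\rho\,\dd u\|_{-s}>\delta+C\eps_N\Big)\le Ce^{-cN\min\{\delta^2,\delta\}}.
\]
\end{theorem}

When $\theta_L=\theta_R$, the stationary measure is $\nu$. The classical lower bounds for sums of independent Negative Binomial variables then show that the exponent $N\min\{\delta^2,\delta\}$ in Theorems \ref{th:conc} and \ref{th:hsl} cannot be improved, for small or for large $\delta$.

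To describe the fluctuations, define for $t>0$
\begin{multline*}
\cQ_t(G,H)=2\int_0^1\rho_t(\alpha+\rho_t)\,G'H'\,\dd u+\1_{\{\beta=1\}}\,\alpha_L\big(\alpha\theta_L+(1+2\theta_L)\rho_t(0)\big)G(0)H(0)\\
+\1_{\{\beta=1\}}\,\alpha_R\big(\alpha\theta_R+(1+2\theta_R)\rho_t(1)\big)G(1)H(1).
\end{multline*}
If $\rho_0$ is a finite measure, the eigenfunction expansion shows that $\rho_t$ is a smooth function, with $\|\rho_t\|_{L^2}^2+\|\rho_t\|_\infty\le C(1+t^{-1/2})$. Hence $\cQ_t$ is integrable at $t=0$.

\begin{theorem}[\textsc{non-equilibrium fluctuations}]\label{th:clt}
Let $\beta\in\R$, and let the initial configurations $\eta^N$ be deterministic, associated with $\rho_0$, and such that $|\eta^N|\le mN$. Then $\Y^N_t=\sqrt N(\X^N_t-\E\X^N_t)$ converges weakly in $\mathcal D([0,\infty),\cS')$ to the continuous centered Gaussian process $\Y$ with
\begin{equation}\label{eq:cov}
\E\big[\ip{G,\Y_t}\ip{H,\Y_{t'}}\big]=\int_0^{t\wedge t'}\cQ_r(\cT_{t-r}G,\cT_{t'-r}H)\,\dd r.
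\end{equation}
\end{theorem}

In particular, the rate $N^{-1/2}$ is attained. The range $s>1$ is optimal as well.

\begin{proposition}[\textsc{failure at $s=1$}]\label{pr:sharp}
Let $\beta\in\R$ and $\eta^N=N\delta_{\lfloor N/2\rfloor}$. Then $\sup_{t\le1}\|\Y^N_t\|_{-1}\to\infty$ in probability.
\end{proposition}

\section{Proofs}\label{sec:proofs}
We begin with some facts used in all the proofs. Let $\zeta_t=\eta_t-\bar\rho^N$ and
\[
V(\eta)=1+\frac1N\sum_{x\in\VN}\eta(x)^2+\eta(1)+\eta(N-1).
\]
By \eqref{eq:drift}, for every $f:\VN\to\R$,
\begin{equation}\label{eq:dynkin}
\ip{f,\zeta_t}_N=\ip{f,\zeta_0}_N+\int_0^t\ip{N^2Af,\zeta_r}_N\,\dd r+M_t(f).
\end{equation}
Here $M(f)$ is a martingale with jumps bounded by $2\|f\|_\infty/N$, and
\begin{align}
\frac{\dd}{\dd t}\ip{M(f)}_t&=\sum_{x=1}^{N-2}v_x(\eta_t)(\nabla f(x))^2+v_L(\eta_t)f(1)^2+v_R(\eta_t)f(N-1)^2\label{eq:qv}\\
&\le CV(\eta_t)\big\{N\|\nabla f\|_\infty^2+a_Lf(1)^2+a_Rf(N-1)^2\big\}.\label{eq:qv2}
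\end{align}

We write $\|\cdot\|_p$ for the $L^p(\Pr_\eta)$ norm. The next lemma is a standard form of Freedman's inequality \cite{Fr}.

\begin{lemma}\label{lem:mart}
Let $M$ be a compensated pure jump martingale with $M_0=0$ and jumps bounded by $b$. For $0<\gamma\le1/b$ and $p\ge1$, the variable $R=\sup_t(|M_t|-\gamma\ip M_t)$ satisfies $\|R\|_p\le Cp/\gamma$. Consequently,
\[
\big\|\sup_t|M_t|\big\|_p\le C\big(\sqrt{p\,\|\ip M_\infty\|_p}+pb\big).
\]
\end{lemma}
\begin{proof}
Since $e^z-1-z\le z^2$ for $|z|\le1$, the processes $\exp(\pm\gamma M-\gamma^2\ip M)$ are supermartingales. Thus $\Pr(R>z)\le2e^{-\gamma z}$, which gives the first claim. For the second, take $\gamma=\min\{1/b,(p/\|\ip M_\infty\|_p)^{1/2}\}$.
\end{proof}

Let $\Delta_NG(u)=N^2(G(u+\frac1N)+G(u-\frac1N)-2G(u))$. For any function $G$ on $[0,1]$,
\begin{equation}\label{eq:AG}
N^2AG(x)=\alpha\Delta_NG(\tfrac xN)+Nb_L(G)\1_{\{x=1\}}+Nb_R(G)\1_{\{x=N-1\}},
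\end{equation}
where $b_L(G)=N\{\alpha(G(\frac1N)-G(0))-a_LG(\frac1N)\}$ and $b_R$ is its mirror image. Fix a smooth function $\chi:[0,1]\to[0,1]$ which equals $1$ near $0$ and satisfies $\chi(u)+\chi(1-u)=1$. Let $\varphi_L(u)=\chi(u)$ if $\beta<1$, and $\varphi_L(u)=u\chi(u)$ if $\beta\ge1$. Let $\varphi_R(u)=\varphi_L(1-u)$.

\begin{lemma}[\textsc{corrected test functions}]\label{lem:corr}
For $G\in\cS$ there are $p_L,p_R$, linear in $G$ and bounded by $C\eps_N\|G\|_{C^2}$, such that $G_N=G+p_L\varphi_L+p_R\varphi_R$ satisfies $b_L(G_N)=b_R(G_N)=0$. Moreover,
\[
N^2AG_N=\alpha\Delta_NG_N=\cA G+O(\eps_N\|G\|_{C^4}),\qquad \frac{\dd}{\dd t}\ip{M(G_N)}_t\le \frac{CV(\eta_t)}N .
\]
\end{lemma}
\begin{proof}
We have $b_L(\varphi_R)=b_R(\varphi_L)=0$, so we take $p_L=-b_L(G)/b_L(\varphi_L)$, and similarly $p_R$. For $\beta<1$, this gives
\begin{equation}\label{eq:pL}
p_L=\Big(\frac\alpha{a_L}-1\Big)G(\tfrac1N),\qquad p_R=\Big(\frac\alpha{a_R}-1\Big)G(1-\tfrac1N),
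\end{equation}
which are $O(\eps_N)$. For $\beta\ge1$, we have $b_L(\varphi_L)=\alpha-a_L\to\alpha$, and $b_L(G)=O(\eps_N)$ by the boundary conditions. Finally, $b_L(G_N)=0$ gives $a_LG_N(\frac1N)=O(1/N)$, and likewise on the right. The last two claims follow from \eqref{eq:AG} and \eqref{eq:qv2}.
\end{proof}

\subsection{The total mass}
\begin{lemma}\label{lem:mass}
There are $K\ge1$ and $c>0$ such that, for all $\eta$ and all intervals $I\subset[0,\infty)$ of length at most $N^{|\beta|+2}$,
\[
\Pr_\eta\Big(\sup_{t\in I}|\eta_t|\ge z\Big)\le e^{-cz},\qquad z\ge K(N+|\eta|).
\]
\end{lemma}
\begin{proof}
For every dual configuration $\xi'$, we have $\nu(\eta)D(\xi',\eta)\le E_\nu[D(\xi',\cdot)]\le\theta^{|\xi'|}$. The dual dynamics conserves $|\xi|$. So, for $\xi$ supported in $\VN$, \eqref{eq:dual} yields
\[
\E_\eta[D(\xi,\eta_t)]\le\frac{\theta^{|\xi|}}{\nu(\eta)}=\frac{E_\nu[D(\xi,\cdot)]}{\nu(\eta)}.
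\]
By the binomial formula, $(1+\frac1{2\theta})^{|\eta|}$ is a combination of such functions $D(\xi,\eta)$ with non-negative coefficients. Also, $\nu(\eta)\ge e^{-C(N+|\eta|)}$, because $\Gamma(\alpha+n)/(n!\,\Gamma(\alpha))\ge\min\{\alpha,1\}^n$. Therefore, for all $t\ge0$,
\[
\E_\eta\big[(1+\tfrac1{2\theta})^{|\eta_t|}\big]\le\frac{2^{\alpha(N-1)}}{\nu(\eta)}\le e^{C(N+|\eta|)}.
\]
Let $n=\lceil z\rceil$. If $\sup_I|\eta_t|\ge n$, then either $|\eta_t|\ge n$ at the left endpoint of $I$, or $|\eta_t|$ jumps from $n-1$ to $n$ during $I$. The rate of such a jump is at most $CN^{2-\beta}n$. The probability in question is thus at most
\[
\big(1+C|I|N^{2-\beta}n\big)\sup_t\Pr_\eta(|\eta_t|\ge n-1)\le \big(1+C|I|N^{2-\beta}n\big)\,e^{C(N+|\eta|)}\big(1+\tfrac1{2\theta}\big)^{1-n}.
\]
The claim follows by taking $K$ large.
\end{proof}

\subsection{The Lyapunov function}
Let $\alpha_*=\alpha/(1+\alpha)$, and let $A'$ be the matrix $A$ with $a_L,a_R$ replaced by $a'_L=\alpha_*a_L$, $a_R'=\alpha_*a_R$. Fix a constant $\sigma_0>0$ with $\sigma_0^2\le\alpha\alpha_*/4$, small enough for Lemma \ref{lem:green} to hold. For $1\le\sigma\le\sigma_0N$, define
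\[
\lambda=\frac{\sigma^2}{N^2},\qquad g=(\lambda-A')^{-1},\qquad q(x)=-A(x,x),\qquad\kappa(x)=\frac1{(1+\alpha)q(x)}.
\]
Thus $q(x)=2\alpha$ for $2\le x\le N-2$, while $q(1)=\alpha+a_L$ and $q(N-1)=\alpha+a_R$. We set
\[
F=g-\operatorname{diag}(\kappa),\qquad w=g(1,\cdot)+g(N-1,\cdot),\qquad \Phi_\sigma(\eta)=\frac{\eta\cdot F\eta}{N^3}+\frac{w\cdot\eta}{N^2}.
\]
Since $g(x,x)\ge1/(\lambda+q(x))$ and $\lambda\le\alpha q(x)$, we have $0\le F\le g$ entrywise. By \eqref{eq:g1}, $g\le CN/\sigma$, so
\begin{equation}\label{eq:Phi}
0\le\Phi_\sigma(\eta)\le\frac C\sigma\Big(1+\frac{|\eta|}N\Big)^2.
\end{equation}
All constants in this subsection are independent of $\sigma$.

\begin{proposition}\label{pr:lyap}
For all $\eta$ and all $1\le\sigma\le\sigma_0N$,
\[
N^2L\Phi_\sigma(\eta)\le-\alpha_*V(\eta)+2\sigma^2\Phi_\sigma(\eta)+C.
\]
\end{proposition}
\begin{proof}
Let $Q(\eta)=\eta\cdot F\eta$ and $F_x=F(x,x)+F(x+1,x+1)-2F(x,x+1)$. By \eqref{eq:drift},
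\begin{multline}\label{eq:LQ}
LQ=2F\eta\cdot A\eta+\sum_{x=1}^{N-2}v_xF_x+\big\{2\alpha a_L\theta_L(F\eta)(1)+v_LF(1,1)\big\}\\
+\big\{2\alpha a_R\theta_R(F\eta)(N-1)+v_RF(N-1,N-1)\big\}.
\end{multline}
By \eqref{eq:g2}, the terms in braces are at most $C(1+|\eta|)$, and $F_x\le1/\alpha-\kappa(x)-\kappa(x+1)$. Using $gA'=\lambda g-\mathrm{Id}$ and $a_L-a_L'=a_L'/\alpha$, we get
\begin{align*}
2g\eta\cdot A\eta&=2\lambda\,\eta\cdot g\eta-2\,\eta\cdot\eta-\frac2\alpha a_L'\eta(1)(g\eta)(1)-\frac2\alpha a_R'\eta(N-1)(g\eta)(N-1),\\
-2(\kappa\eta)\cdot A\eta&=\frac2{1+\alpha}\,\eta\cdot\eta-2\alpha\sum_{x=1}^{N-2}(\kappa(x)+\kappa(x+1))\eta(x)\eta(x+1).
\end{align*}
Since $g$ and $\eta$ are non-negative, it follows that
\[
LQ\le2\lambda\,\eta\cdot g\eta-2\alpha_*\,\eta\cdot\eta+2\sum_{x=1}^{N-2}\omega_x\,\eta(x)\eta(x+1)+C(1+|\eta|),
\]
where
\[
\omega_x=\frac1\alpha-\frac1{q(x)}-\frac1{q(x+1)}-\1_{\{x=1\}}\frac{a_L'g(1,2)}\alpha-\1_{\{x=N-2\}}\frac{a_R'g(N-1,N-2)}\alpha.
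\]
We have $\omega_x=0$ for $2\le x\le N-3$, and
\[
\omega_1=\frac1{2\alpha}-\frac1{\alpha+a_L}-\frac{a_L'g(1,2)}\alpha\le0.
\]
Indeed, this is clear if $a_L\le\alpha$, and it follows from \eqref{eq:g3} if $a_L>\alpha$. In the same way, $\omega_{N-2}\le0$. Next, $2\lambda\,\eta\cdot g\eta\le2\lambda Q+\frac{\alpha_*}2\eta\cdot\eta$, because $\kappa\le1/\alpha$. Moreover, $C(1+|\eta|)\le\frac{\alpha_*}2\eta\cdot\eta+C'N$. Hence
\[
LQ\le2\lambda Q-\alpha_*\,\eta\cdot\eta+C'N.
\]
Finally, $Aw\le A'w=\lambda w-\1_{\{x=1\}}-\1_{\{x=N-1\}}$, and $a_Lw(1)+a_Rw(N-1)\le C$ by \eqref{eq:g2}. Therefore
\[
L(w\cdot\eta)\le\lambda\,w\cdot\eta-\eta(1)-\eta(N-1)+C.
\]
The claim follows by combining the last two displays.
\end{proof}

Dynkin's formula for $e^{-2\sigma^2t}\Phi_\sigma(\eta_t)$ now gives
\begin{equation}\label{eq:EV}
\E_\eta\int_0^TV(\eta_t)\,\dd t\le Ce^{2\sigma^2T}\big(\Phi_\sigma(\eta)+T\big).
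\end{equation}
We also need a version for high moments.

\begin{lemma}\label{lem:V}
Let $K'\ge1$, $I=[t_1,t_2]$ and $\tau=\inf\{t\ge t_1:|\eta_t|\ge K'N\}$. For all $p\ge1$ and $1\le\sigma\le\sigma_0N$,
\[
\Big\|\int_{t_1}^{t_2\wedge\tau}V(\eta_t)\,\dd t\Big\|_p\le C\Big(\frac1\sigma+\sigma|I|+\frac pN\Big),
\]
where $C$ depends only on $K'$ and on the parameters of the model.
\end{lemma}
\begin{proof}
Suppose $|\eta|<K'N$. By \eqref{eq:g2}, a bulk jump changes $\Phi_\sigma$ by at most $C/N^2$. The total rate of such jumps is at most $CN^3V$. A jump at the left end changes $\Phi_\sigma$ by at most $Cg(1,1)/N^2$, and its rate is at most $CN^2a_LV$. Moreover, $g(1,1)\le C\min\{N,1/a_L\}$. The right end is similar.

Let $M$ be the Dynkin martingale of $\Phi_\sigma$, started at $t_1$ and stopped at $t_2\wedge\tau$, and let $J$ be the integral in the statement. We have just shown that $M$ has jumps bounded by $C/N$ and that $\ip M_\infty\le CJ/N$. By Proposition \ref{pr:lyap} and \eqref{eq:Phi},
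\[
\alpha_*J\le\frac C\sigma+C\sigma|I|+\sup_t|M_t|.
\]
Lemma \ref{lem:mart}, with $\gamma=cN$ and $c$ small, gives $\sup_t|M_t|\le\frac{\alpha_*}2J+R$ with $\|R\|_p\le Cp/N$.
\end{proof}

\subsection{Proof of Theorem \ref{th:hdl}}
Write $m_N(\eta)=\eps_N|\eta|/N$ and $C_0=\ip{\psi_0,\rho_0}+1$. By association, $\ip{\psi_0,\X_0^N}\le C_0$ with probability tending to one. Consider a configuration $\eta$ whose density field satisfies this bound.

If $\beta\ge1$, then $|\eta|\le CN$. Hence $m_N\le C\eps_N$ and $\Phi_1(\eta)\le C$. If $\beta<1$, then $m_N=N^{\beta^+-2}|\eta|$ and
\begin{equation}\label{eq:weighted}
\sum_xd(x)\eta(x)\le CN^2.
\end{equation}
In this case, \eqref{eq:g1} gives $\eta\cdot g\eta\le C|\eta|(N^\beta|\eta|+N^2)$ and $w\cdot\eta\le CN^\beta|\eta|$. Therefore $\Phi_1(\eta)\le CNm_N(1+m_N)$. In both cases, Lemma \ref{lem:corr} and \eqref{eq:EV} yield
\begin{equation}\label{eq:Msmall}
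\E_\eta\ip{M(G_N)}_T\le C\big(N^{-1}+m_N+m_N^2\big),\qquad G\in\cS.
\end{equation}

\subsubsection{Sufficiency}
Assume that $\beta\ge1$ or that (i) holds, so that $m_N(\eta_0)\to0$ in probability. We condition on $\eta_0$. By \eqref{eq:Msmall} and Doob's inequality, $\sup_{t\le T}|M_t(G_N)|\to0$ in probability. By Lemma \ref{lem:mass}, also $\eps_N\sup_{t\le T}(1+|\eta_t|/N)\to0$ in probability.

Apply \eqref{eq:dynkin} with $f=(\psi_n)_N$. By Lemma \ref{lem:corr}, we obtain
\[
\ip{\psi_n,\X^N_t-\bar\rho}=\ip{\psi_n,\X^N_0-\bar\rho}-\lambda_n\int_0^t\ip{\psi_n,\X^N_r-\bar\rho}\,\dd r+o(1),
\]
where $o(1)$ tends to zero in probability, uniformly in $t\le T$. Gronwall's lemma gives the hydrodynamic limit for $G=\psi_n$.

For general $G\in\cS$, let $G^{(n)}$ be the $n$-th partial sum of its eigenfunction expansion. Then $G^{(n)}\to G$ in $\cS$, and thus in $C^1$. It follows that $\|(G-G^{(n)})/\psi_0\|_\infty\to0$ and that $\sup_{t\le T}|\ip{G-G^{(n)},\rho_t}|\to0$. Since $\X^N_t$ is a positive measure,
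\[
\sup_{t\le T}|\ip{G-G^{(n)},\X^N_t}|\le\|(G-G^{(n)})/\psi_0\|_\infty\sup_{t\le T}\ip{\psi_0,\X^N_t}.
\]
The last supremum is bounded in probability, by the case $G=\psi_0$. This concludes the proof.

\subsubsection{Necessity}
Clearly (ii) implies (iii). Let $\beta<1$, and suppose that (iii) holds at time $t$ while (i) fails. Then, for some $\delta>0$ and along a subsequence, $m_N(\eta_0)\ge\delta$ with probability at least $\delta$. The function
\[
\eta\longmapsto\E_\eta\big[\min\{1,|\ip{\psi_0,\X^N_0-\rho_0}|+|\ip{\psi_0,\X^N_t-\rho_t}|\}\big]
\]
has vanishing mean under the initial laws. So we can choose deterministic configurations $\eta=\eta^N$ with $m_N=m_N(\eta)\ge\delta$ along which it vanishes. These satisfy \eqref{eq:weighted} for large $N$ and, under $\Pr_\eta$,
\begin{equation}\label{eq:contra}
e^{\lambda_0t}\ip{\psi_0,\X^N_t-\bar\rho}-\ip{\psi_0,\X^N_0-\bar\rho}\longrightarrow0\quad\text{in probability}.
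\end{equation}

By \eqref{eq:dynkin}, $\E_\eta|\eta_r|\le CN+\eta\cdot e^{rN^2A}1$. The survival probability $e^{rN^2A}1(x)$ decreases in $r$. By Lemma \ref{lem:green}, its integral over $r\ge0$ is
\[
N^{-2}\sum_y(-A)^{-1}(x,y)\le C\,\frac{N^\beta+d(x)}N .
\]
Together with \eqref{eq:weighted} and $m_N\ge\delta$, this gives
\[
\E_\eta|\eta_t|+\int_0^t\E_\eta|\eta_r|\,\dd r\le CNm_N.
\]
Let $f=(\psi_0)_N=\psi_0+p_L\varphi_L+p_R\varphi_R$, and define
\[
S_r=\int_0^re^{\lambda_0r'}\dd M_{r'}(f),\qquad B_N=\ip{p_L\varphi_L+p_R\varphi_R,\eta}_N.
\]
By \eqref{eq:dynkin}, Lemma \ref{lem:corr} and the previous bound, the left-hand side of \eqref{eq:contra} equals $S_t+B_N$, up to an error of order $\eps_Nm_N$ in $L^1$. Hence $(S_t+B_N)/m_N\to0$ in probability. These variables are bounded in $L^2$, by \eqref{eq:Msmall} and because $|B_N|\le Cm_N$, so they converge in $L^1$. As $\E_\eta S_t=0$ and $B_N$ is deterministic, we conclude that
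\begin{equation}\label{eq:both}
B_N/m_N\longrightarrow0\qquad\text{and}\qquad\E_\eta|S_t|/m_N\longrightarrow0.
\end{equation}

\emph{Case $\beta\ne0$.} By \eqref{eq:pL}, $p_L$ and $p_R$ have the same sign, and their absolute values are at least $c\eps_N$. Since $\varphi_L+\varphi_R=1$, we get $|B_N|\ge cm_N$. This contradicts \eqref{eq:both}.

\emph{Case $\beta=0$.} Now $m_N\le C$ by \eqref{eq:weighted}. By \eqref{eq:both} and Doob's inequality, $\sup_{r\le t}|S_r|\to0$ in probability. The jumps of $S$ are bounded, so stopping $S$ when $|S|$ reaches $1$ shows that $\ip S_t\to0$ in probability.

On the other hand, $|\eta|\ge\delta N^2$ and \eqref{eq:weighted} imply that half of the particles lie at bounded distance from the endpoints. By symmetry, and along a further subsequence, we may assume that $\eta(x_0)\ge cN^2$ for a fixed site $x_0$. Since $\nabla f(x_0)\ge c/N$, \eqref{eq:qv} gives $\ip S_t\ge cU_N$, where
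\[
U_N=\frac1{N^2}\int_0^{N^{-2}}\eta_r(x_0)\eta_r(x_0+1)\,\dd r.
\]
Two dual particles started from $x_0$ and $x_0+1$ are both at $x_0$ at time $r$ with probability at least $c$, uniformly in $r\in[\frac12N^{-2},N^{-2}]$. Thus \eqref{eq:dual} yields $\E_\eta U_N\ge c$. Moreover, $U_N\le N^{-4}\sup_{r\le1}|\eta_r|^2$ is bounded in $L^2$, by Lemma \ref{lem:mass}. So $U_N$ does not tend to zero in probability, a contradiction. \qed

\subsection{Proof of Theorem \ref{th:conc}}
The norms $\|\cdot\|_{-s}$ decrease with $s$, so we assume $1<s<3/2$. Let $0<\mu_0\le\dots\le\mu_{N-2}$ be the eigenvalues of $-N^2A$, with eigenvectors $e_k$ orthonormal for $\ip{\cdot,\cdot}_N$. Set
\[
\sigma_k=\sqrt{1+\mu_k},\qquad\|f\|_{s,N}^2=\sum_k\sigma_k^{2s}\ip{f,e_k}_N^2\quad(s\in\R).
\]
We call a mode $k$ \emph{low} if $\sigma_k\le\sigma_0N$, and \emph{high} otherwise. Let $K'=K(1+m)$ and, for an interval $I$, let $m_I=\sup_{t\in I}|\eta_t|/N$. By Lemma \ref{lem:mass}, if $|I|\le N^{|\beta|+2}$, then
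\begin{equation}\label{eq:mI}
\big\|m_I\1_{\{m_I\ge K'\}}\big\|_p\le \frac{Cp}N,\qquad\|m_I\|_p\le C\Big(1+\frac pN\Big).
\end{equation}
Below, the constants do not depend on $p\ge2$, $k$, $t_0$ or $\eta$.

\subsubsection{One mode on one block}
Fix a low mode $k$ and an interval $I=[t_1,t_1+1/\mu_k]$. By Lemma \ref{lem:eig}, \eqref{eq:mI} applies to $I$. We claim that $\Xi(I)=\sup_{t\in I}|M_t(e_k)-M_{t_1}(e_k)|$ satisfies
\begin{equation}\label{eq:Xi}
\|\Xi(I)\|_p\le C\Big(\sqrt{\frac{p\sigma_k}N}+\frac pN\Big).
\end{equation}
By \eqref{eq:dynkin} and $\|e_k\|_\infty\le C$, we have
\begin{equation}\label{eq:trivial}
\Xi(I)\le3\sup_{t\in I}|\ip{e_k,\zeta_t}_N|\le C(1+m_I).
\end{equation}
Together with \eqref{eq:mI}, this proves \eqref{eq:Xi} when $p\sigma_k\ge N$.

Let now $p\sigma_k<N$. By \eqref{eq:trivial} and \eqref{eq:mI}, the event $\{m_I\ge K'\}$ contributes at most $Cp/N$ to $\|\Xi(I)\|_p$. We may therefore stop the martingale at the time $\tau$ of Lemma \ref{lem:V}. By Lemma \ref{lem:eig} and \eqref{eq:qv2}, its jumps are at most $C/N$, and $\frac{\dd}{\dd t}\ip{M(e_k)}_t\le C\mu_kV(\eta_t)/N$. We apply Lemma \ref{lem:V} with $\sigma=\sigma_k$. The $L^p$ norm of the bracket accumulated over $I$ before $\tau$ is then at most
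\[
\frac{C\mu_k}N\Big(\frac1{\sigma_k}+\frac{\sigma_k}{\mu_k}+\frac pN\Big)\le\frac{C\sigma_k}N.
\]
Now \eqref{eq:Xi} follows from Lemma \ref{lem:mart}.

\subsubsection{One mode on a unit interval}
By \eqref{eq:dynkin},
\[
Z_k(t):=\ip{e_k,\eta_t-\E_\eta\eta_t}_N=\int_0^te^{-\mu_k(t-r)}\dd M_r(e_k).
\]
Let $I_j=[j/\mu_k,(j+1)/\mu_k]$. An integration by parts gives, for $t\in I_j$,
\[
|Z_k(t)|\le e^{-(\mu_kt-j)}|Z_k(j/\mu_k)|+2\,\Xi(I_j).
\]
Since $Z_k(0)=0$, summing a geometric series shows that $\sup_{I_j}|Z_k|$ also satisfies \eqref{eq:Xi}, uniformly in $j$. The interval $W=[t_0,t_0+1]$ is covered by at most $(1+\sigma_k)^2$ of the blocks $I_j$. We bound the $L^p$ norm of the maximum over these blocks by its $L^{p'}$ norm, with $p'=p+2\log(1+\sigma_k)$, and obtain
\[
\big\|\sup_W|Z_k|\big\|_p\le C\sqrt{\sigma_k}\,\log(1+\sigma_k)\Big(\sqrt{\frac pN}+\frac pN\Big).
\]

\subsubsection{Summing over the modes}
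As $s>1$ and $\sigma_k\ge c(1+k)$, we have $\sum_k\sigma_k^{1-2s}\log^2(1+\sigma_k)\le C$. For the high modes, we use Parseval's identity and the bound $\E_\eta|\eta_t|\le CN$. For $t\in W$, they give
\[
\sum_{k\text{ high}}\sigma_k^{-2s}Z_k(t)^2\le CN^{-2s-1}\big(|\eta_t|+\E_\eta|\eta_t|\big)^2\le\frac CN(1+m_W)^2.
\]
The triangle inequality in $L^{p/2}$ now yields
\begin{equation}\label{eq:discrete}
\Big\|\sup_{t\in W}\|\eta_t-\E_\eta\eta_t\|_{-s,N}\Big\|_p\le C\Big(\sqrt{\frac pN}+\frac pN\Big).
\end{equation}
By Lemma \ref{lem:restr}, for $t\in W$,
\[
\|\X^N_t-\E_\eta\X^N_t\|_{-s}\le C\|\eta_t-\E_\eta\eta_t\|_{-s,N}+CN^{1/2-s}(1+m_W).
\]
So \eqref{eq:discrete} also holds for $\|\X^N_t-\E_\eta\X^N_t\|_{-s}$. We conclude by Markov's inequality with $p=cN\min\{\delta^2,\delta\}$ and $c$ small. If this $p$ is less than $2$, the claim is trivial for $C$ large. \qed

\subsection{Proofs of Corollary \ref{cor:rate} and Theorem \ref{th:hsl}}
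Let $H=\cT_{t-r}G$. By \eqref{eq:dynkin} and Lemma \ref{lem:corr},
\[
\frac{\dd}{\dd r}\ip{H_N,\E_\eta\zeta_r}_N=\ip{N^2AH_N-(\cA H)_N,\E_\eta\zeta_r}_N=O(\eps_N).
\]
Integrating over $[0,t]$, we get $|\ip{G,\E_\eta\X^N_t-\rho_t}|\le C\eps_N$ for $t\le T$. With Theorem \ref{th:conc}, this proves the corollary.

For fixed $N$, the chain is irreducible, and it is positive recurrent by Lemma \ref{lem:mass}. Start it from the empty configuration. As $t_0\to\infty$, the law of $\eta_{t_0}$ converges in total variation to the stationary measure, and $\E\eta_{t_0}\to\bar\rho^N$. Moreover,
\[
\Big\|\frac1N\sum_x\bar\rho^N(x)\delta_{x/N}-\bar\rho\,\dd u\Big\|_{-s}\le C\eps_N.
\]
Theorem \ref{th:hsl} thus follows by letting $t_0\to\infty$ in Theorem \ref{th:conc}. \qed

\subsection{Proof of Theorem \ref{th:clt}}
By Theorem \ref{th:hdl}, the hydrodynamic limit holds. By Lemma \ref{lem:mass}, the variable $m_*=\sup_{t\le T}|\eta_t|/N$ has moments bounded uniformly in $N$. We use \eqref{eq:EV} and \eqref{eq:Phi}, first with $\sigma=1$ and then with $\sigma=h^{-1/2}$. For $h\in(0,1]$ and $N$ large, this gives
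\begin{equation}\label{eq:Vh}
\E\int_0^TV(\eta_r)\,\dd r\le C,\qquad\E\int_0^hV(\eta_r)\,\dd r\le C\sqrt h.
\end{equation}

\subsubsection{Replacement in the bulk}
We show that, for $f\in C([0,1])$ and $t\le T$,
\begin{equation}\label{eq:repl}
\int_0^t\frac1N\sum_{x=1}^{N-2}f(\tfrac xN)\,v_x(\eta_r)\,\dd r\longrightarrow2\int_0^t\!\!\int_0^1f\rho_r(\alpha+\rho_r)\,\dd u\,\dd r\quad\text{in probability}.
\end{equation}
By \eqref{eq:Vh} and Lemma \ref{lem:nash}, the sites with $d(x)\le\delta N$ contribute at most $C\sqrt h+C\delta/h$ in expectation. This is small if we choose first $h$ and then $\delta$. Using \eqref{eq:Vh} again, we may therefore assume that $f\in C_c^\infty(0,1)$. The linear part of $v_x$ is then handled by the hydrodynamic limit.

For the quadratic part, fix $\ell>0$ smaller than the distance from the support of $f$ to $\{0,1\}$, and let $n=\lfloor\ell N\rfloor$. Let $k$ be the even function on $\mathbb Z$ given by
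\[
k(j)=\frac{(n-j)_+(n-j+1)_+}{2n}\quad\text{for }j\ge1,\qquad k(0)=k(1).
\]
It is $1$-Lipschitz and bounded by $n$. Its second difference is $\Delta k(j)=\frac1n\1_{\{1\le|j|\le n\}}-\1_{\{|j|=1\}}$. The kernel $F(x,y)=f(\frac{x+y}{2N})k(x-y)$ vanishes near the boundary of $\VN^2$. In the notation of \eqref{eq:LQ}, it satisfies
\[
(\Delta_x+\Delta_y)F(x,y)=2f(\tfrac{x+y}{2N})\Delta k(x-y)+O(\ell/N),\qquad F_x=O(\ell/N).
\]
So \eqref{eq:LQ}, applied to $\Psi(\eta)=N^{-3}\eta\cdot F\eta$, gives
\[
N^2L\Psi=4\alpha(J_\ell-J)+O\big(\ell\,|\eta|^2/N^2+V/N\big),
\]
where
\[
J=\frac1N\sum_xf(\tfrac{2x+1}{2N})\eta(x)\eta(x+1),\qquad J_\ell=\frac1{2nN}\sum_{1\le|x-y|\le n}f(\tfrac{x+y}{2N})\eta(x)\eta(y).
\]
We have $|\Psi|\le C\ell|\eta|^2/N^2$. Since $F$ is Lipschitz, a jump changes $\Psi$ by at most $C(1+|\eta|)/N^3$. Thus the Dynkin martingale of $\Psi$ has bracket at most $CN^{-1}(1+m_*)^2\int_0^TV(\eta_r)\,\dd r$, and it vanishes in probability. Hence
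\[
\Big|\int_0^t(J-J_\ell)(\eta_r)\,\dd r\Big|\le C\ell m_*^2+o(1)\quad\text{in probability},
\]
with $C$ independent of $\ell$.

For each $r>0$, the measure $\X^N_r$ converges vaguely on $(0,1)$, in probability, to $\rho_r\,\dd u$. Moreover, $|J_\ell|\le Cm_*^2/\ell$. Therefore
\[
\int_0^tJ_\ell(\eta_r)\,\dd r\longrightarrow\int_0^t\frac1{2\ell}\iint_{|u-u'|\le\ell}f(\tfrac{u+u'}2)\rho_r(u)\rho_r(u')\,\dd u\,\dd u'\,\dd r\quad\text{in probability}.
\]
As $\ell\to0$, the right-hand side tends to $\int_0^t\int_0^1f\rho_r^2\,\dd u\,\dd r$, by dominated convergence with the bound $C\|\rho_r\|_{L^2}^2$. This proves \eqref{eq:repl}.

\subsubsection{The boundary terms}
By \eqref{eq:qv}, the left end contributes
\[
Na_LG_N(\tfrac1N)^2\int_0^t\big(\alpha\theta_L+(1+2\theta_L)\eta_r(1)\big)\,\dd r
\]
to $N\ip{M(G_N)}_t$. If $\beta>1$, then $Na_L\to0$. If $\beta<1$, then $Na_LG_N(\frac1N)=O(1)$ and $G_N(\frac1N)\to0$. In both cases the contribution vanishes, by \eqref{eq:Vh}.

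Let $\beta=1$. The space $\cS$ contains $C_c^\infty(0,1)$, the function $(1+\alpha_Lu/\alpha)\chi(u)$ and its analogue at the right end, so it is dense in $C([0,1])$. As the mass is bounded, the hydrodynamic limit extends to continuous test functions. We have $b_L(\chi)=-\alpha_L$ and $b_R(\chi)=0$. So \eqref{eq:dynkin} and \eqref{eq:AG} give
\[
\alpha_L\int_0^t\zeta_r(1)\,\dd r=\ip{\chi,\zeta_0-\zeta_t}_N+\int_0^t\ip{\alpha\Delta_N\chi,\zeta_r}_N\,\dd r+M_t(\chi).
\]
The martingale vanishes, by \eqref{eq:qv2} and \eqref{eq:Vh}. The other terms on the right converge to
\[
\ip{\chi,\rho_0-\rho_t}+\int_0^t\ip{\alpha\chi'',\rho_r-\bar\rho}\,\dd r=\alpha_L\int_0^t(\rho_r-\bar\rho)(0)\,\dd r,
\]
where we integrated by parts and used the Robin condition. Thus $\int_0^t\eta_r(1)\,\dd r\to\int_0^t\rho_r(0)\,\dd r$ in probability. The right end is treated in the same way.

Together with \eqref{eq:repl} and $N\nabla G_N=G'+O(\eps_N)$, this shows that
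\[
N\ip{M(G_N)}_t\longrightarrow\int_0^t\cQ_r(G,G)\,\dd r\quad\text{in probability}.
\]
The jumps of $\sqrt NM(G_N)$ are $O(N^{-1/2})$. By polarization and the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, any finite family of these martingales converges to a family of continuous Gaussian martingales $\mathscr W(G)$, with covariations $\int_0^t\cQ_r(G,H)\,\dd r$.

\subsubsection{Conclusion}
Fix $\psi=\psi_n$ and $1<s<s'<3/2$, and let $\pi_N$ be as in Lemma \ref{lem:restr}. By Lemmas \ref{lem:corr} and \ref{lem:restr}, the function $\psi_N-\pi_N\psi$ is bounded in $\|\cdot\|_{s',N}$ and vanishes in $\|\cdot\|_{0,N}$. By H\"older's inequality, it vanishes in $\|\cdot\|_{s,N}$. Also, $\sqrt N\|\pi_N\psi-\psi\|_\infty\to0$. Hence, by \eqref{eq:discrete},
\[
\sup_{t\le T}|\ip{\psi_N-\psi,\Y^N_t}|\longrightarrow0\quad\text{in probability}.
\]
Next,
\[
N^2A\psi_N=-\lambda_n\psi+\alpha(p_L\varphi_L''+p_R\varphi_R'')+O(N^{-2}),
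\]
where $\varphi_L'',\varphi_R''\in C_c^\infty(0,1)$ and $p_L,p_R\to0$. So \eqref{eq:dynkin} and Theorem \ref{th:conc} yield
\[
\ip{\psi,\Y^N_t}=-\lambda_n\int_0^t\ip{\psi,\Y^N_r}\,\dd r+\sqrt NM_t(\psi_N)+o(1),
\]
in probability and uniformly in $t\le T$. It follows that the processes $\ip{\psi_n,\Y^N}$ converge jointly to $\int_0^te^{-\lambda_n(t-r)}\dd\mathscr W_r(\psi_n)$. These have the covariance \eqref{eq:cov}.

By Theorem \ref{th:conc}, $\E\sup_{t\le T}|\ip{G-G^{(n)},\Y^N_t}|\le C\|G-G^{(n)}\|_{H^s}$, uniformly in $N$. The joint convergence, the continuity of the limit and \eqref{eq:cov} therefore extend to all test functions in $\cS$. By Mitoma's theorem \cite{Mit}, tightness of every $\ip{G,\Y^N}$ and convergence of the finite-dimensional distributions imply convergence in $\mathcal D([0,\infty),\cS')$. \qed

\subsection{Proof of Proposition \ref{pr:sharp}}
Here $\rho_0=\delta_{1/2}$, and $\rho_r$ dominates the Dirichlet heat kernel started from $1/2$. So, for small $\ell$, we have $\rho_r(u)\ge c/\ell$ whenever $|u-\frac12|\le\ell$ and $r\in[\ell^2/2,\ell^2]$.

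Fix $G\in C_c^\infty(-1,1)$ with $\|G'\|_{L^2}=1$, and let $G^\ell(u)=\ell^{1/2}G((u-\frac12)/\ell)$. Then $\|G^\ell\|_{H^1}\le2$ for small $\ell$. By the spectral theorem,
\[
\|(\cT_rG^\ell-G^\ell)'\|_{L^2}\le Cr\|(G^\ell)'''\|_{L^2}\le Cr/\ell^2.
\]
Considering only $r\in[(1-c_0)\ell^2,\ell^2]$, with $c_0>0$ small, we get
\[
\int_{\ell^2/2}^{\ell^2}\cQ_r(\cT_{\ell^2-r}G^\ell,\cT_{\ell^2-r}G^\ell)\,\dd r\ge c_1>0,
\]
with $c_1$ independent of $\ell$. By \eqref{eq:cov}, the left-hand side is the conditional variance of $\ip{G^\ell,\Y_{\ell^2}}$ given $(\Y_r)_{r\le\ell^2/2}$.

Take $n$ distinct small values $\ell=2^{-j}$ and condition successively. The $n$ corresponding variables all lie in $[-2z,2z]$ with probability at most $\Pr(\sqrt{c_1}\,|\mathcal N|\le2z)^n$, where $\mathcal N$ is a standard Gaussian. By Theorem \ref{th:clt}, the same quantity bounds $\limsup_N\Pr(\sup_{t\le1}\|\Y^N_t\|_{-1}\le z)$. We conclude by letting $n\to\infty$. \qed

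\appendix
\section{Discrete Sobolev norms}\label{app:sob}
We will use the identity
\begin{equation}\label{eq:form}
-f\cdot Af=\alpha\sum_{x=1}^{N-2}(\nabla f(x))^2+a_Lf(1)^2+a_Rf(N-1)^2.
\end{equation}

\begin{lemma}\label{lem:eig}
We have $\sigma_k\ge c(1+k)$ and $\mu_0\ge c\min\{1,N^{1-\beta}\}$. For every low mode $k$,
\[
\|e_k\|_\infty\le C,\qquad N\|\nabla e_k\|_\infty^2+a_Le_k(1)^2+a_Re_k(N-1)^2\le\frac{C\mu_k}N.
\]
\end{lemma}
\begin{proof}
Comparison with the case $a_L=a_R=0$ gives $\mu_k\ge4\alpha N^2\sin^2\frac{\pi k}{2(N-1)}\ge4\alpha k^2$. By the Cauchy--Schwarz inequality, $f(x)^2\le(1/a_L+N/\alpha)(-f\cdot Af)$. Summing over $x$ gives the bound on $\mu_0$.

Let $e=e_k$ be a low mode, so that $\omega:=\mu_k/(\alpha N^2)\le1$. By \eqref{eq:form},
\[
\alpha\sum_x(\nabla e(x))^2+a_Le(1)^2+a_Re(N-1)^2=\mu_k/N=\alpha\omega N.
\]
For $2\le x\le N-2$, we have $e(x+1)+e(x-1)=(2-\omega)e(x)$. Hence the quantity
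\[
(\nabla e(x))^2+\omega e(x)e(x+1)=\Big(1-\frac\omega4\Big)(\nabla e(x))^2+\frac\omega4\big(e(x)+e(x+1)\big)^2
\]
does not depend on $x\in\{1,\dots,N-2\}$. Averaging the left-hand side over $x$ shows that it is at most $C\omega$. The right-hand side then gives $\|\nabla e\|_\infty^2\le C\omega$ and $\|e\|_\infty\le C$.
\end{proof}

\begin{lemma}\label{lem:restr}
Let $1<s<3/2$. There are linear maps $\pi_N:H^s_*\to\R^{\VN}$, independent of $s$, such that
\[
\|\pi_NG\|_{s,N}\le C\|G\|_{H^s},\qquad\max_{x\in\VN}|\pi_NG(x)-G(\tfrac xN)|\le CN^{1/2-s}\|G\|_{H^s}.
\]
\end{lemma}
\begin{proof}
If $G(0)=G(1)=0$, we set $\pi_NG(x)=G(\frac xN)\1_{\{2\le x\le N-2\}}$. The second bound follows from the embedding $H^s\subset C^{s-1/2}$.

For $G\in H_0^1$, \eqref{eq:form} gives $\|\pi_NG\|_{1,N}\le C\|G\|_{H^1}$. For $G\in H^2_0$, we have $\ip{\Delta_NG,\Delta_NG}_N\le C\|G''\|_{L^2}^2$ and $|G(\frac1N)|+|G(1-\frac1N)|\le CN^{-3/2}\|G''\|_{L^2}$. As $\pi_NG$ vanishes at $1$ and $N-1$, the vector $A\pi_NG$ does not involve $a_L$ or $a_R$. So these bounds give $\|\pi_NG\|_{2,N}\le C\|G\|_{H^2}$. By \cite[Chapter 1, Theorems 11.5 and 11.6]{LM}, for $1<s<3/2$ we have
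\[
[H^2_0,H^1_0]_{2-s}=H^s_0=\{G\in H^s:G(0)=G(1)=0\}.
\]
The norms $\|\cdot\|_{s,N}$ form an exact interpolation scale, so the first bound follows.

For $\beta\ge1$, it remains to treat affine functions $G$. We set $\pi_NG=G$ and assume $\|G\|_\infty\le1$. Then $|b_L(G)|+|b_R(G)|\le C$. By \eqref{eq:AG} and Lemma \ref{lem:eig}, $|\ip{G,e_k}_N|\le C\sigma_k^{-2}$ for the low modes, and moreover $\|G\|_{2,N}^2\le CN$. Thus
\[
\|G\|_{s,N}^2\le C\sum_k\sigma_k^{2s-4}+CN^{2s-4}\cdot N\le C.\qedhere
\]
\end{proof}

\section{Absorbing random walks' estimates}\label{app:rw}
\begin{lemma}\label{lem:green}
If $\sigma_0$ is small enough and $1\le\sigma\le\sigma_0N$, the matrix $g=(\lambda-A')^{-1}$ satisfies the following bounds, as well as their mirror images:
\begin{gather}
0\le g(x,y)\le g(x,x)\le C\min\{N/\sigma,\ N^\beta+d(x)\},\qquad g(1,1)\le 1/a'_L,\label{eq:g1}\\
a_L'g(1,y)\le1,\qquad|g(x+1,y)-g(x,y)|\le\tfrac1\alpha,\qquad g(x,x)+g(x+1,x+1)-2g(x,x+1)\le\tfrac1\alpha,\label{eq:g2}\\
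a_L'g(1,2)\ge\tfrac12\quad\text{if }a_L>\alpha.\label{eq:g3}
\end{gather}
Moreover, $(-A)^{-1}(x,y)\le C(N^\beta+d(x))$.
\end{lemma}
\begin{proof}
The symmetric matrix $g$ is the Green function of a killed random walk, so $0\le g(x,y)\le g(x,x)$. With $\mathcal E(f)=f\cdot(\lambda-A')f$, we have
\[
h\cdot gh=\sup_{f\ne0}\frac{(h\cdot f)^2}{\mathcal E(f)}\qquad\text{for every }h.
\]
Taking $h=\delta_{x+1}-\delta_x$ gives the last bound in \eqref{eq:g2}. Now take $h=\delta_x$. The Cauchy--Schwarz inequality gives $f(x)^2\le(1/a_L'+(x-1)/\alpha)\,\mathcal E(f)$, and a similar bound from the right end. The same argument applies to $(-A)^{-1}$. Averaging over an interval of $n=\lceil N/(2\sigma)\rceil$ sites containing $x$ gives
\[
f(x)^2\le\frac2n\,f\cdot f+2n\sum_y(\nabla f(y))^2\le\frac{CN}\sigma\,\mathcal E(f).
\]
This proves \eqref{eq:g1}.

Summing the equation $(\lambda-A')g(\cdot,y)=\delta_y$ over $\VN$, we get
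\[
\lambda\sum_zg(z,y)+a_L'g(1,y)+a_R'g(N-1,y)=1.
\]
Summing it over $\{1,\dots,x\}$, we get
\[
\alpha\big(g(x+1,y)-g(x,y)\big)=\lambda\sum_{z\le x}g(z,y)+a_L'g(1,y)-\1_{\{y\le x\}}\in[-1,1].
\]
This proves the first two bounds in \eqref{eq:g2}.

Finally, $a_L'g(1,2)$ is the probability that the walk with generator $A'$, started at $2$ and killed at rate $\lambda$, is absorbed at the left end. If $a_L>\alpha$, then $a_L'>\alpha\alpha_*$. By recurrence, there is a time $t_*$, depending only on $\alpha$, by which the unkilled walk on the half-line is absorbed with probability at least $3/4$. For $\sigma_0$ small and $N$ large, the probability of being killed or of reaching $N-1$ before $t_*$ is at most $1/4$. This gives \eqref{eq:g3}.
\end{proof}

\begin{lemma}\label{lem:nash}
If $|\eta|\le mN$, then $\E_\eta[v_x(\eta_r)]\le C(1+1/r)$ for all $x$ and all $r>0$.
\end{lemma}
\begin{proof}
Consider two labeled dual particles, killed as soon as one of them is absorbed. This chain on $\VN^2$ is symmetric with respect to the weights $\alpha+\1_{\{x=y\}}$, and each nearest-neighbor edge has conductance at least $\alpha^2N^2$.

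For $j=1,2$, the box $\VN^j$ with the normalized counting measure satisfies the Nash inequality
\[
\|f\|_2^{2+4/j}\le C\big(N^2\|\nabla f\|_2^2+\|f\|_2^2\big)\|f\|_1^{4/j},
\]
see \cite{DS}. By comparison of Dirichlet forms and Nash's argument \cite[Theorem 2.1]{CKS}, the transition probabilities of $j$ killed dual particles at time $r$ are at most $CN^{-j}(1+r^{-j/2})$. In particular,
\[
\E_\eta\eta_r(x)\le C+e^{rN^2A}\eta(x)\le C(1+r^{-1/2}).
\]
Next, apply \eqref{eq:dual} with $\xi=\delta_x+\delta_{x+1}$, and distinguish whether two, one or none of the particles have been absorbed. Denote their positions by $X_r$ and $Y_r$. Since $\widehat\E_\xi\xi_r=e^{rN^2A}\xi$ on $\VN$, we obtain
\[
\E_\eta[\eta_r(x)\eta_r(x+1)]\le\alpha^2\theta^2+\alpha\theta\,\eta\cdot e^{rN^2A}\xi+\widehat\E_\xi\big[\eta(X_r)\eta(Y_r);\,X_r,Y_r\in\VN\big]\le C(1+1/r).\qedhere
\]
\end{proof}

\end{document}
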